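\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath, amssymb}

\begin{document}

\title{\bf Dynamical gravastars and other perfect fluid black hole mimickers are unstable on the time scale $4M$, together with exact scaling laws for the dynamical gravastar model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested that dynamical gravastars evade the no-go results for exotic compact objects because of their extreme interior time dilation. We solve the model in the large mass limit, and show that the time dilation does not protect it. The delay in reaching the center grows as $M^2$, with a coefficient that we give in closed form. However, there is a radial instability at the simulated horizon, whose growth rate tends to the Schwarzschild surface gravity $1/(4M)$. More generally, we prove that $1/(4M)$ is an asymptotic lower bound on the growth rate for every static perfect fluid mimicker that has nonnegative pressure and bounded sound speed, and obeys the null energy condition, near $r=2M$. The bound is independent of the equation of state, the core, and the outer boundary condition. We also prove, with exact constants, scaling laws for the simulated horizon that Adler recently conjectured. Finally, we show that an infalling null shell creates trapped surfaces once its energy exceeds a microscopic threshold that is independent of $M$.
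\end{abstract}

\maketitle

\section{Introduction}

The images of M87* and Sgr A* \cite{eht} probe the geometry near the light sphere, and so do not by themselves distinguish a black hole from a horizonless body of nearly the same size \cite{pani}. One candidate for such a body is Adler's dynamical gravastar \cite{adler1}, a variant of the gravastar of Mazur and Mottola \cite{mazur}. It has the metric
\begin{equation}
ds^2=B\,dt^2-A\,dr^2-r^2d\Omega^2~,\qquad B=e^{\nu}~,\qquad A^{-1}=u\equiv1-2m/r~,
\end{equation}
and is obtained by integrating the Tolman-Oppenheimer-Volkoff (TOV) equations
\begin{equation}\label{tov}
m'=4\pi r^2\rho~,\qquad \nu'=\frac{2(m+4\pi r^3p)}{r^2u}~,\qquad p'=-\frac{\rho+p}{2}\,\nu'
\end{equation}
outward from a regular center with pressure $p_c$. The equation of state is
\begin{equation}\label{eos}
\rho+p=\beta>0\quad\text{for } p>p_j\ \text{(the core)}~,\qquad \rho=3p\quad\text{for } p<p_j\ \text{(the envelope)}~.
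\end{equation}
Inside the envelope $u$ falls almost to zero at a ``simulated horizon'' $r\approx2M$, beyond which the metric is very nearly Schwarzschild.

In \cite{adler2}, Adler argued from numerical solutions that this model may escape two standard objections to black hole mimickers. The density rises gradually, so that accreted matter might meet no hard surface. And the stable inner light sphere, a suspected source of nonlinear instability \cite{cunha}, lies where clocks run very slowly. He left both suggestions to be tested. The envelope has since been studied as an autonomous system \cite{doherty}, and in \cite{adler3} Adler fitted scaling laws for the simulated horizon and conjectured that they could be proved.

Radiation envelopes of this kind were found earlier, around a negative mass singularity, by Zurek and Page \cite{zurek}, and approximate forms for them appear in \cite{thooft}, \cite{anast}. The closest earlier result on stability is that of Laguna, Guerrero and Kokkotas \cite{laguna1}. They showed that these singular solutions, which they call fireholes, are radially unstable unless a wall confines the fluid within about the radius of the simulated horizon. Laguna \cite{laguna2} computed radial modes of polytropic shells around the same singularity, and nonradial instabilities of thin shells are studied in \cite{pitre}, \cite{tooWell}. To our knowledge the limiting growth rate has not been determined, nor has a bound on it been given for general fluids. It is the rate that matters here, since the proposal of \cite{adler2} is that instabilities may be too slow to be relevant.

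We first solve the model in the large mass limit (Secs.~III and IV). We then prove the main results: the growth rate is asymptotically at least $1/(4M)$ for a general perfect fluid mimicker (Sec.~V), and exactly $1/(4M)$ for the dynamical gravastar (Sec.~VI). Section VII gives a bound that involves no limit, and Sec.~VIII treats accretion. All of the work is analytic. We set $G=c=1$, and write $X\simeq Y$ when $X/Y\to1$.

\section{Variables for the equilibrium and for radial pulsations}

For any static perfect fluid with $B>0$ and $u>0$, define
\begin{equation}\label{vars}
f=(AB)^{1/2}~,\quad q=fu~,\quad g=8\pi r^2pf~,\quad b=\tfrac12(f+g-q)~,\quad s=b+q~.
\end{equation}
Then $B=fq$ and $r\nu'=2b/q$, and Eq.~\eqref{tov} gives
\begin{equation}\label{ids}
f'=\frac{4\pi r(\rho+p)f}{u}~,\qquad rq'=2b-urf'~,\qquad rg'=2g+(u-1)rf'~.
\end{equation}
The null energy condition $\rho+p\ge0$ thus says that $f$ is nondecreasing. Two combinations do not contain the density at all,
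\begin{equation}\label{key}
rs'=b+g=3s-2q-f~,\qquad (r^2B)'=2rfs~.
\end{equation}
The first is a form of the isotropy equation used by Buchdahl \cite{buchdahl}.

Radial pulsations obey Chandrasekhar's equation \cite{chandra}, which we take in the form given in \cite{kokkotas}. For a displacement $B^{1/2}r^{-2}\zeta(r)e^{i\omega t}$ it reads $(P\zeta')'+(Q+\omega^2W)\zeta=0$, with
\begin{equation}
W=\frac{(\rho+p)(A^3B)^{1/2}}{r^2}~,\qquad \frac PW=c_s^2\,\frac BA~,\qquad \frac QW=\frac BA\left(\frac{\nu'^2}{4}+\frac{2\nu'}{r}-8\pi Ap\right)~.
\end{equation}
Here $c_s$ is the adiabatic sound speed, and we do not require $c_s^2$ to equal the equilibrium value of $dp/d\rho$. In the variables \eqref{vars} one has $4\pi W\,dr=df/r^3$ and $B/A=q^2$. The associated energy and norm are therefore
\begin{equation}\label{energy}
{\cal E}[\zeta]=\int\left(c_s^2q^2\zeta'^2-\frac{U}{r^2}\zeta^2\right)\frac{df}{r^3}~,\qquad {\cal N}[\zeta]=\int\zeta^2\,\frac{df}{r^3}~,
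\end{equation}
with
\begin{equation}\label{U}
U=b^2+4bq-qg=s^2-2q^2+B~.
\end{equation}
The growth rate $\sigma$ is defined by
\begin{equation}\label{sigma}
\sigma^2=-\inf_\zeta\,{\cal E}[\zeta]/{\cal N}[\zeta]~,
\end{equation}
when the right side is positive. If $\sigma$ is finite, then $-\sigma^2$ is the bottom of the spectrum of the pulsation operator, and there are perturbations growing faster than $e^{\sigma_1t}$ for every $\sigma_1<\sigma$. When the spectrum is discrete there is a normal mode growing as $e^{\sigma t}$. The displacement $\zeta$ is $O(r^3)$ at a regular center, vanishes at a rigid wall, and is unconstrained at a free or constant pressure boundary.

Two further identities will be useful. With $Z=m+4\pi r^3p/3$ and $Y=s-2q+f=3fZ/r$, we have
\begin{equation}\label{Y}
U=b^2+bq+qY~,\qquad (rY)'=(1+2u)\,rf'~.
\end{equation}

\section{The simulated horizon as a limit of the envelope equations}

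When $\rho=3p$, Eq.~\eqref{ids} closes. In terms of $H=rq$ it becomes
\begin{equation}\label{rad}
H'=f-g~,\qquad f'=\frac{2fg}{H}~,\qquad g'=\frac{4g}{r}-\frac{2fg}{H}~.
\end{equation}
Suppose the envelope starts at $r_j$ with $u=u_j>0$ and $p=p_j>0$, and define
\begin{equation}\label{Rk}
w=\frac{8\pi r_j^2p_j}{u_j}~,\qquad R=r_j\left(1+\frac5w\right)^{1/5}~,\qquad k^2=\frac{1}{u_j\,w^{1/5}(w+5)^{14/5}}~.
\end{equation}
In this section we use units with $R=1$, and fix the scale of the time coordinate by $g(r_j)=r_j^4$. The other initial values are then
\begin{equation}\label{init}
H(r_j)=\frac{1-r_j^5}{5}=\frac1{w+5}~,\qquad f(r_j)=(w+5)^2k^2~,
\end{equation}
and Eq.~\eqref{rad} has the first integral
\begin{equation}\label{first}
fgH^2=k^2r^4~.
\end{equation}

We shall prove the following. {\it Let $k\to0$ with $w$ bounded above, and fix $L>1$. Then on $[r_j,L]$,}
\begin{equation}\label{limit}
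\begin{array}{llll}
f\to0~,\quad & g\to r^4~,\quad & H\to(1-r^5)/5\qquad & \text{for } r<1~,\\[2pt]
f\to1~, & g\to0~, & H\to r-1 & \text{for } r>1~.
\end{array}
\end{equation}
{\it The convergence of $f$ and $g$ is uniform away from $r=1$, and that of $H$ and $S\equiv f+g$ is uniform throughout. The minimum of $u$ on $[r_j,L]$ is attained at a radius tending to $1$, and}
\begin{equation}\label{umin}
u_{\min}\simeq\frac{16\sqrt3}{9}\,k~.
\end{equation}
The second line of Eq.~\eqref{limit} is the Schwarzschild metric with mass $M\equiv R/2$. So in the limit our time coordinate agrees with that of \cite{adler2}, which is normalized on the Schwarzschild plateau.

To begin the proof, note that $g/r^4$ decreases, so that $g\le r^4$. Since $S'=4g/r$ and $|H'|\le S$, both $S$ and $H$ are bounded and Lipschitz on $[r_j,L]$, uniformly in $k$. Equation \eqref{first} then keeps $f$, $g$ and $H$ positive, so the solution exists for all $r>r_j$. Since $w$ is bounded, $r_j$ stays away from $1$ and $f(r_j)\to0$.

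Fix $r_1<1$ above all the $r_j$, and put $a=(1-r_1^5)/10$. On any interval $[r_j,r]\subset[r_j,r_1]$ where $H\ge a$, we have $(\log f)'\le2/a$, and so $f\to0$ uniformly. Hence $(\log(g/r^4))'=-2f/H\to0$, and integrating $H'=f-g$ gives $H-(1-r^5)/5\to0$. Because $(1-r^5)/5\ge2a$, the condition $H\ge a$ persists up to $r_1$ for small $k$. This proves the first line of Eq.~\eqref{limit}. The Lipschitz bounds then give $H(1)\to0$ and $S(1)\to1$.

Next suppose that along a subsequence $g(r_2)$ stays away from zero, for some $r_2>1$. Since $g/r^4$ decreases, $g\ge a_1>0$ on $[1,r_2]$. By Eq.~\eqref{first}, $f=O(k)$ at points of this interval where $H\ge k^{1/2}$, so $H'<0$ at such points. As $H(1)\to0$, it follows that $H\to0$ uniformly on $[1,r_2]$. Let $r_3$ be the midpoint of the interval. Then $\int_1^{r_3}(f-g)\,dr\to0$, and since $f$ increases, $f(r_3)\ge a_1/2$ for small $k$. But
\begin{equation}
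\log\frac{f(r_2)}{f(r_3)}=\int_{r_3}^{r_2}\frac{2g}{H}\,dr\to\infty~,
\end{equation}
which contradicts the bound on $S$. So $g\to0$ for $r>1$, uniformly away from $r=1$ by the monotonicity of $g/r^4$. Integrating $S'=4g/r$ and $H'=f-g$ now gives the second line of Eq.~\eqref{limit}.

Finally, with $y=g/f$, Eq.~\eqref{first} gives the exact relations
\begin{equation}\label{layer}
H=\frac{kr^2}{S}\,\frac{1+y}{y^{1/2}}~,\qquad u=\frac{kr}{S^2}\,\frac{(1+y)^2}{y^{1/2}}~.
\end{equation}
Outside any neighborhood of $r=1$, $u$ stays away from zero. Across the neighborhood, $y$ runs continuously from very large to very small values, while $r$ and $S$ are close to $1$. The minimum of $(1+y)^2y^{-1/2}$ is $16\sqrt3/9$, at $y=1/3$, and Eq.~\eqref{umin} follows.

This settles the conjecture of \cite{adler3}. There the data are $\alpha_0=m/r<0$ and $\delta_0=4\pi r^2p$, given at $r_j=1$. If $\delta_0/\alpha_0\to0$ and $\alpha_0^4\delta_0\to\infty$, then Eqs.~\eqref{Rk} and \eqref{umin} give
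\begin{equation}
M\simeq\frac{5^{1/5}}{2}\left(-\frac{\alpha_0}{\delta_0}\right)^{1/5}~,\qquad \frac{u_{\min}}{2}\simeq\frac{4\sqrt6}{9\cdot5^{7/5}}\,(\alpha_0^4\delta_0)^{-1/10}~.
\end{equation}
The constants are $0.68986$ and $0.11438$, and the values fitted in \cite{adler3} are $0.6899$ and $0.1143$. The proof also applies with $r_j=0$, $H(0)=1/5$, $f(0)=25k^2$ and $g/r^4\to1$ at the origin, which describes the fireholes of \cite{laguna1}.

\section{Mass, redshift and time delay of the dynamical gravastar}

We now attach the core. Let $\ell=(3/8\pi p)^{1/2}$, with values $\ell_c$ at the center and $\ell_j$ at the jump. By the large mass limit we mean
\begin{equation}\label{large}
\theta\equiv\beta/p_j\to0~,\qquad \lambda\equiv(p_c-p_j)/\beta\to\infty~,\qquad p_c/p_j\ \text{bounded}~.
\end{equation}
Let $\Delta T=\int_0^{2M}(A/B)^{1/2}dr$ be the time delay studied in \cite{adler2}. {\it In the limit \eqref{large},}
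\begin{align}
r_j&\simeq\ell_j\,(p_j/p_c)^{3/2}e^{\lambda}~, & 2M&\simeq(8/3)^{1/5}\,r_j~, & k&\simeq\frac{\ell_j}{16\cdot12^{3/10}M}~,\label{scale1}\\
B(0)^{1/2}&\simeq\frac{\ell_c^3}{4\cdot12^{3/5}\,\ell_jM^2}~, & \Delta T&\simeq2\pi\,12^{3/5}\,\frac{\ell_j}{\ell_c^2}\,M^2~.\label{scale2}
\end{align}

To derive these, put $z=r\nu'/2=b/q$. In the core, Eq.~\eqref{tov} becomes
\begin{equation}
Z'=4\pi r^2\beta\left(1-\frac z3\right)~,\quad rp'=-\beta z~,\quad u=1+\frac{r^2}{\ell^2}-\frac{2Z}{r}~,\quad uz=\frac{r^2}{\ell^2}+\frac Zr~.
\end{equation}
Near the center $0<z<3$. As long as this holds and $p\ge p_j$, we have $0\le2Z/r\le\theta r^2/\ell^2$, and therefore
\begin{equation}\label{core}
u=\big(1+O(\theta)\big)\left(1+\frac{r^2}{\ell^2}\right)~,\qquad z=\big(1+O(\theta)\big)\frac{r^2}{\ell^2+r^2}~.
\end{equation}
So for small $\theta$ the condition $0<z<3$ persists, and $p$ reaches $p_j$ at a finite radius. Since $\lambda=\int_0^{r_j}z\,dr/r$, we have $r_j/\ell_j\to\infty$. Hence $u_j\simeq r_j^2/\ell_j^2$ and $w\to3$, so that $k\to0$ and Sec.~III applies. This gives the second and third relations of Eq.~\eqref{scale1}, and by Eq.~\eqref{init},
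\begin{equation}
f(r_j)\simeq64k^2\simeq12^{-3/5}\ell_j^2/R^2~.
\end{equation}

Dividing the equation for $f$ by that for $p$ gives
\begin{equation}\label{fcore}
\frac{d\log f}{d\log p}=-\frac{3r^2}{2\ell^2uz}=-\frac32+O(\theta)~,\qquad\text{so}\qquad f\simeq f(0)\,(p_c/p)^{3/2}
\end{equation}
uniformly in the core. Since $B(0)=f(0)^2$, this yields the first relation of Eq.~\eqref{scale2}. The pressure equation integrates to $B(r_j)=e^{2\lambda}B(0)$, and comparing with $B=f^2u$ yields the formula for $r_j$.

The core contributes $\int_0^{r_j}dr/(fu)$ to $\Delta T$. At fixed $r/\ell_c$ we have $p/p_c\to1$, so by Eqs.~\eqref{core} and \eqref{fcore} and dominated convergence, this contribution is $\simeq\pi\ell_c/(2f(0))$. That is the value stated in Eq.~\eqref{scale2}, and it is of order $R/k$. In the envelope, Eq.~\eqref{layer} bounds $q$ below by a constant times $k$. So for any small $\eta>0$, the radii within $\eta R$ of $R$ contribute $O(\eta R/k)$, and by Eq.~\eqref{limit} the remaining radii contribute $O(R/\eta)$. The envelope is thus negligible, which completes the derivation.

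These formulas can be compared with the numbers published in \cite{adler2}, where $p_c=1$. For the unit step model with $\beta=.01$ and $p_j=.95$, they give $r_j=48.7$, $2M=59.3$ and $\nu(0)=-23.61$. The reported values are $48.895$, about $60$, and $-23.628$. For the normalized delay $D=\Delta T/2M$ they give
\begin{equation}\label{DM}
D/M\simeq40.38\,p_j^{-1/2}~.
\end{equation}
The tables of \cite{adler2} use a smoothed jump, which shifts $M$ and is not covered by our derivation. Even so, Eq.~\eqref{DM} matches all seventeen entries to within one percent. Table I shows a sample.

\begin{table}[ht]
\caption{The ratio $D/M$ from the tables of \cite{adler2}, and from Eq.~\eqref{DM}.}
\centering
\begin{tabular}{c c c c}
\hline\hline
~~$\beta$~~ & ~~$p_j$~~ & ~~Ref.~\cite{adler2}~~ & ~~Eq.~\eqref{DM}~~\\
\hline
.01 & .95 & 41.2 & 41.4\\
.01 & .90 & 42.4 & 42.6\\
.01 & .85 & 43.5 & 43.8\\
.001 & .98 & 40.8 & 40.8\\
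.001 & .9773 & 40.6 & 40.9\\
\hline\hline
\end{tabular}
\end{table}

A light sphere has $z=1$, which in the core requires $r/\ell\to\infty$, by Eq.~\eqref{core}. Its orbital period is then $2\pi rB^{-1/2}\simeq4(p/p_c)\Delta T$. So orbits on a light sphere in the core are slower than those on the outer one by a factor of order $M/\ell_j$, as surmised in \cite{adler2}.

\section{A lower bound on the growth rate for any perfect fluid mimicker}

A particle held just outside a horizon by an external force departs from equilibrium at a rate equal to the surface gravity, as Hashimoto and Tanahashi showed \cite{hashimoto}. We now show that a self-gravitating fluid with no horizon departs from equilibrium at least this fast.

Fix $M$ and an interval $I=[r_1,r_2]$ with $0<r_1<2M<r_2$. Consider a sequence of static perfect fluid solutions, each with $B>0$, $u>0$ and $\rho$ bounded on $I$. The interval may contain a stellar surface and vacuum. Assume that
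\begin{itemize}
\item[(a)] $p\ge0$ and $\rho+p\ge0$ on $I$;
\item[(b)] $c_s^2$ is bounded above on $I$, uniformly along the sequence;
\item[(c)] $B\to1-2M/r$ and $u\to1-2M/r$ at each $r$ in $(2M,r_2]$.
\end{itemize}
{\it Then, whatever the solutions and boundary conditions are outside $I$,}
\begin{equation}\label{main}
\liminf\sigma\ge\frac1{4M}~.
\end{equation}
No equation of state is assumed, and the density need not be positive or monotonic.

We prove this by showing that the measure $df$ in Eq.~\eqref{energy} concentrates at $r=2M$. By (a), $g\ge0$, so $0<q<2s$ and $g<2s$. Equation \eqref{key} then gives $|rs'|\le3s$, so the ratio of the largest to the smallest value of $s$ on $I$ is uniformly bounded. By (c) and the monotonicity of $f$, we have $f\to1$ uniformly on compact subsets of $(2M,r_2]$. Integrating $(r^2B)'=2rfs$ between two radii in this range shows that $s$ is uniformly bounded above and away from zero. Hence $q$ is uniformly bounded, and $s$ and $B$ are uniformly Lipschitz on $I$. The same integrals identify the limit of $s$ as $1-M/r$ for $r\ge2M$. In particular
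\begin{equation}\label{athor}
s(2M)\to\tfrac12~,\qquad B(2M)\to0~.
\end{equation}
For $r<2M$, monotonicity of $f$ gives
\begin{equation}
f(r)\int_r^{2M}2r's(r')\,dr'\le(2M)^2B(2M)\to0~.
\end{equation}
So $f\to0$ for $r<2M$ and $f\to1$ for $r>2M$. This means that $df$ converges weakly on $I$ to a unit point mass at $2M$. With Eq.~\eqref{athor} and the Lipschitz bound on $B$, it follows that $\int_IB\,df\to0$.

It remains to control $q^2$. For $\eta>0$, the part of $I$ where $f\le\eta$ has $df$ measure at most $\eta$, and on the rest of $I$ we have $q=B/f\le B/\eta$. Therefore
\begin{equation}
\int_Iq^2\,df\le\eta\,\sup q^2+\frac{\sup q}{\eta}\int_IB\,df~.
\end{equation}
Since $\eta$ is arbitrary, $\int_Iq^2\,df\to0$.

Now take any fixed smooth $\zeta$, supported in the interior of $I$, with $\zeta(2M)=1$. It is admissible for every core and every outer boundary condition. In Eqs.~\eqref{energy} and \eqref{U}, the terms containing $q^2$ or $B$ contribute nothing positive in the limit, by (b) and the estimates just obtained. Hence
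\begin{equation}
{\cal N}[\zeta]\to\frac{1}{(2M)^3}~,\qquad \limsup{\cal E}[\zeta]\le-\frac{1}{4(2M)^5}~,
\end{equation}
and Eq.~\eqref{main} follows from Eq.~\eqref{sigma}.

\section{The growth rate of the dynamical gravastar}

Let the envelope end at a rigid or constant pressure boundary at $r_{\max}\ge LR$, with $L>1$ fixed, or let it extend to infinity. In the last case we take displacements of compact support in Eq.~\eqref{sigma}. In the envelope $c_s^2=1/3$. By Sec.~III, conditions (a)--(c) hold on an interval around $R$ that lies entirely within the envelope. So the bound \eqref{main} holds for the dynamical gravastar however the core responds to perturbations. It holds equally for the fireholes of \cite{laguna1} as $k\to0$.

If perturbations of the core follow Eq.~\eqref{eos}, then $c_s^2=-1$ there, and rapidly oscillating $\zeta$ give $\sigma=\infty$. It is more favorable to the model to suppose that the core has some other adiabatic response with $c_s^2\ge0$, and that no matter changes phase during an oscillation. Then Eq.~\eqref{energy} applies across the jump. {\it For any such core, in the limit \eqref{large},}
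\begin{equation}\label{exact}
\sigma\simeq\frac1{4M}~.
\end{equation}
In particular the constant in Eq.~\eqref{main} cannot be improved.

We need only prove the upper bound. In units $R=1$ it suffices to show that ${\cal E}\ge-(1/4+o(1)){\cal N}$, for the core and the envelope separately.

In the core we drop the gradient term. Equations \eqref{Y} and \eqref{core} give
\begin{equation}
\frac U{r^2}=\frac{B}{r^2}\left[(1+z)\,uz+\frac{3Z}{r}\right]\le\big(2+O(\theta)\big)\frac{B}{\ell^2}~.
\end{equation}
The ratio $B/\ell^2$ increases outward, because $(Bp)'=B\nu'(p-\beta/2)$. At the jump it is $\simeq q(r_j)^2/r_j^2\to(8/3)^{4/5}/64<1/25$. So $U/r^2<1/4$ throughout the core, as required.

In the envelope, Eqs.~\eqref{rad} and \eqref{first} give $df/r^3=2k^2dr/(r^2q^3)$. We use the standard device of completing a square. Let $\chi(r)\ge0$ be continuous and piecewise smooth, with $\chi(r_j)=0$. Insert
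\begin{equation}
\zeta'^2\ge\frac\chi r\,(\zeta^2)'-\frac{\chi^2}{r^2}\,\zeta^2
\end{equation}
into Eq.~\eqref{energy} and integrate by parts. The boundary term vanishes at $r_j$ and is nonnegative at $r_{\max}$. We obtain ${\cal E}\ge-\int V\zeta^2df/r^3$, where
\begin{equation}
r^2V=U+\tfrac13\big[rq^2\chi'+\chi(\chi-3)q^2-\chi\,rqq'\big]~,\qquad rq'=f-g-q~.
\end{equation}
Fix a small $\eta>0$. Take $\chi=0$ for $r\le1-\eta$ and $\chi=3$ for $r\ge1$, with linear interpolation between. There are four ranges to check, using Eq.~\eqref{limit} and $s=(S+q)/2$.

(i) For $r_j\le r\le1-\eta$ we have $V\le(s^2+B)/r^2$, with $B\to0$ and $s/r\to(1+4r^5)/(10r^2)$. The last function is convex. It equals $1/2$ at $r=1$, and is less than $1/2$ at $r=(3/8)^{1/5}$. So $V\le1/4+o(1)$.

(ii) For $1-\eta\le r\le1$ we have $q=O(\eta)+o(1)$ and $\chi'=3/\eta$, while $q'$ is bounded. So $V=1/4+O(\eta)+o(1)$.

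(iii) For $r\ge1$ we have $V=(b^2+2bq+qg)/r^2$. On $[1,3]$ this converges uniformly to $(4r-3)/(4r^4)$, which is at most $1/4$.

(iv) For $r\ge3$ we use an exact monotonicity property. Equation \eqref{rad} gives $rb'=3g-b$, $rq'=2(b-g)$, and $rqg'=2g(q-2b+g)$. From these, $V'=-3qq'/r^2$, and so
\begin{equation}
\left(V+\frac{3q^2}{2r^2}\right)'=-\frac{3q^2}{r^3}<0~.
\end{equation}
At $r=3$ the quantity in parentheses tends to $11/108$. Hence $V<1/4$ for all $r\ge3$.

Letting $\eta\to0$ after taking the limit \eqref{large} proves Eq.~\eqref{exact}.

\section{An explicit bound that involves no limit}

For a regular star with causal sound speed, the bound \eqref{main} has a quantitative form. Suppose that $p\ge0$, $\rho+p\ge0$ and $c_s^2\le1$ throughout, and that the outer boundary is free or at constant pressure. {\it If $C=2m(r_0)/r_0$ exceeds $5/\sqrt{28}\approx0.945$ at some radius $r_0$, then}
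\begin{equation}\label{explicit}
\sigma^2\ge\frac{f(r_0)^2}{r_0^2}\,\frac{28C^2-25}{12(1+\gamma)}~,\qquad \gamma=\frac{r_0^3}{f(r_0)}\int_{r>r_0}\frac{df}{r^3}~.
\end{equation}
If $r_0$ is the surface, then $\gamma=0$ and $f(r_0)=1$, and the right side tends to $1/(4M)^2$ as $C\to1$. The bound applies whether the jump in Eq.~\eqref{eos} is sharp or smoothed.

Take $\zeta=r^{5/2}$ for $r\le r_0$, and $\zeta$ constant beyond. This is a limit of admissible functions, since replacing it by $r^3\eta^{-1/2}$ for $r<\eta$ changes ${\cal E}$ and ${\cal N}$ by $O(\eta^2)$. By Eq.~\eqref{Y}, $Y\ge0$. Then $b=(Y+g)/3\ge0$ and $U\ge0$, so the region $r>r_0$ contributes nothing positive to ${\cal E}$. Thus
\begin{equation}\label{EN}
{\cal E}\le\int_0^{r_0}\left(\tfrac{33}{4}q^2-s^2-B\right)df~,\qquad {\cal N}\le r_0^2f(r_0)(1+\gamma)~.
\end{equation}
Define
\begin{equation}
\Phi=-fs^2+\tfrac{37}{3}Bs-\tfrac{33}{4}B^2/f-Bf~.
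\end{equation}
Differentiating, with $rs'=3s-2q-f$ and $rB'=2bf$, gives
\begin{equation}
\Phi'=\left(\tfrac{33}{4}q^2-s^2-B\right)f'+\frac{f}{3r}\left(56b^2+31qg\right)~.
\end{equation}
The last term is nonnegative, and $\Phi(0)=25f(0)^3/12>0$. So ${\cal E}\le\Phi(r_0)$. At fixed $f$ and $B$, $\Phi$ decreases with $s$ for $s\ge37q/6$. At $r_0$ we have $s\ge(f+q)/2\ge37q/6$, because $u=1-C<3/34$. Setting $s=(f+q)/2$ therefore gives $\Phi(r_0)\le-f(r_0)^3(28C^2-25)/12$. With Eq.~\eqref{EN} this proves Eq.~\eqref{explicit}.

\section{Thickness of the surface, and trapped surfaces formed by infall}

We turn to the other suggestion of \cite{adler2}, that the gravastar has no hard surface. With $x=r/R$, Eqs.~\eqref{first} and \eqref{limit} show that for $x<1$ the envelope density, which is proportional to $B^{-2}$, has the limiting profile $x^2(1-x^5)^2$. It falls from its maximum at $x=(3/8)^{1/5}=0.822$ to zero at $x=1$, as in the plots of \cite{adler2}. However, $u$ is very large in this range, and the proper distance from the jump out to any fixed $x<1$ is
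\begin{equation}
\int\frac{dr}{u^{1/2}}\simeq kR\int_{(3/8)^{1/5}}^{x}\left(\frac{5}{1-x'^5}\right)^{3/2}x'^{1/2}\,dx'~,\qquad kR\simeq0.059\,\ell_j~.
\end{equation}
So the density drops by any fixed factor within a proper distance of order $\ell_j$, independent of $M$. If $p_j$ is near the Planck pressure, this distance is of the order of the Planck length.

It is known that a small infalling energy can put a horizon around a very compact object \cite{gaspar}, \cite{chen}, \cite{addazi}. For the dynamical gravastar we can compute a sufficient energy, including the full back reaction. Send in a thin spherical null shell \cite{barrabes} of energy $E$, from a fixed multiple of $R$. Assume that it exchanges no energy or momentum with the fluid. Ahead of the shell the solution is static. In ingoing null coordinates $(v,r)$, on either side of the shell, the Einstein equations give
\begin{equation}
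\partial_rm=2\pi r^2\big[\rho-p+(1-2m/r)\,T_{rr}\big]~.
\end{equation}
Conservation of the fluid stress tensor makes $\rho-p$ and $T_{rr}$ continuous across the shell, and on the static side $T_{rr}=(\rho+p)/u$. The jump $\Delta m$ across the shell therefore obeys
\begin{equation}
\Delta m'=-4\pi rT_{rr}\,\Delta m=-\frac{f'}{f}\,\Delta m~,
\end{equation}
so that $\Delta m=E/f$. Immediately behind the shell,
\begin{equation}
1-\frac{2(m+\Delta m)}{r}=\frac{rq-2E}{rf}~.
\end{equation}
By Eq.~\eqref{layer}, $rq\simeq2kR$ at the point of the simulated horizon layer where $y=1$. {\it The spheres behind the shell are thus trapped there once $E$ exceeds}
\begin{equation}
E_c\simeq kR\simeq\frac{\ell_j}{8\cdot12^{3/10}}~.
\end{equation}
This is independent of $M$, and is about $0.02$ Planck masses when $p_j$ is the Planck pressure. As noted in \cite{adler2}, the static solution escapes the Penrose theorem \cite{penrose} because it has no trapped surface. A shell of this energy supplies one.

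\section{Discussion}

Our results fall into three groups.

The first concerns the equilibrium. The jump radius, mass, central redshift and time delay of a large dynamical gravastar are given in closed form by Eqs.~\eqref{scale1} and \eqref{scale2}. At fixed $p_c$ and $p_j$, the central value of $g_{00}$ falls as $M^{-4}$ and the time delay grows as $M^2$. The slow interior clocks found numerically in \cite{adler2} are thus confirmed.

The second concerns stability. The instability found here sits at the simulated horizon, where its rate is set by the surface gravity, and the time dilation of the core has no effect on it. The $e$-folding time $4M$ is about 80 seconds for Sgr A*, and about a day and a half for M87*. During one interior time delay a perturbation grows by $\sigma\Delta T\simeq D/2$ $e$-foldings, which for the values of $D$ tabulated in \cite{adler2} ranges from several hundred to several million. So even if the light sphere instability is evaded, the static dynamical gravastar cannot be a long-lived object. By Sec.~V, no change of the core, and no change of the equation of state consistent with (a) and (b), can repair this.

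The third concerns accretion. The gradual rise of the density occupies a microscopic proper distance, and a null shell of microscopic energy produces trapped surfaces.

These conclusions have limits. The stability analysis is linear and spherically symmetric, and does not determine whether a given perturbation ends in collapse or dispersal. We have not treated rotation, or computed the luminosity of a steady accretion flow. Finally, Sec.~V does not cover anisotropic stresses, such as those of the thin shell gravastars of \cite{visser}. A nonrotating mimicker in general relativity that is stable arbitrarily close to the black hole limit must depart near $r=2M$ from a perfect fluid with nonnegative pressure, the null energy condition, and bounded sound speed.

\end{document}
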